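\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\vac}{\mathbf 1}
\newcommand{\bff}{\mathbf f}
\newcommand{\bL}{\mathbf L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
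\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[Deformed $W$-algebras as cosets]{Deformed $W$-algebras as cosets of quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a simple Lie algebra of type $A$, $D$ or $E$ with Coxeter number $h$. On the tensor product of a level $k$ module and a level one lattice module for $U_q(\widehat\g)$ we construct currents $T_i(z)$ which commute with $U_q(\widehat\g)$. We prove that they are the fundamental currents of the Frenkel--Reshetikhin deformed $W$-algebra with parameters $q^{k+h}$ and $q^{k+h+1}$. For a generic Verma module the multiplicity spaces are irreducible Fock modules of this algebra. For an integrable module they are modules with the characters of the unitary minimal series. This is a quantum analogue of the coset theorem of Goddard--Kent--Olive and Arakawa--Creutzig--Linshaw.
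\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to realize the deformed $W$-algebras of types $A$, $D$, $E$ as cosets of quantum affine algebras.

Frenkel and Jing \cite{FJ} constructed the level one modules of the simply-laced quantum affine algebras, and asked for a quantum counterpart of vertex algebra theory. Frameworks for it were proposed by Etingof and Kazhdan \cite{EK} and by Li \cite{Li}. Jing, Kong, Li and Tan \cite{JKLT} deformed the lattice vertex algebras and related them to quantum affine algebras at level one, and Kong \cite{K1,K2} treated arbitrary levels. Thus lattice and affine vertex algebras both have quantum versions.

Classically, these two families together produce a third one. The commutant of the diagonal affine algebra in the tensor product of a level $k$ affine vertex algebra and the root lattice vertex algebra is the principal $W$-algebra. This was found by Goddard, Kent and Olive \cite{GKO} for $\mathfrak{sl}_2$, and proved in types $A$, $D$, $E$, at generic and admissible levels, by Arakawa, Creutzig and Linshaw \cite{ACL}.

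Deformed $W$-algebras were introduced in \cite{SKAO,FF2,AKOS} in type $A$ and by Frenkel and Reshetikhin \cite{FR} in general. Their definition uses free fields and screening operators, and makes no reference to quantum affine algebras. It has long been expected that they are quantum cosets. The expectation comes from the RSOS models, whose spaces of states are described in \cite{JMO} by multiplicity spaces for $U_q(\widehat{\mathfrak{sl}}_2)$ and in \cite{LP} by the free fields of the deformed Virasoro algebra.

In this paper we prove this coset realization for every $\g$ of type $A$, $D$, $E$ and every complex $q$ with $0<|q|<1$. Let $L$ be a level one lattice module and let $M$ be a module of level $k$. We construct currents $T_i(z)$ on $M\otimes L$, one for each simple root, which commute with $U_q(\widehat\g)$. For a Verma module with generic highest weight we prove that
\[
M(\la)_k\otimes L\cong\bigoplus_\be M(\la+\be)_{k+1}\otimes\pi_{\la,\be},
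\]
where the $\pi_{\la,\be}$ are Fock modules on which the $T_i(z)$ act as the fundamental currents of the deformed $W$-algebra. It follows that this algebra acts on $M\otimes L$ for every highest weight module $M$. The precise statement, with the excluded levels, is Theorem \ref{main}. No nonnegative integer level is excluded.

We mention the closest earlier studies. Jimbo and Shiraishi \cite{JS} gave a coset-type construction of the deformed Virasoro algebra, which is the case $\g=\mathfrak{sl}_2$. The idea of obtaining the current by fusing two intertwining operators is theirs. In type $A$, Kojima and Konno \cite{KK} derived the deformed $W$-currents from vertex operators of the elliptic algebra at level one, and cosets for $\mathfrak{gl}_m\times\mathfrak{gl}_n\subset\mathfrak{gl}_{m+n}$ were studied in \cite{FJMM}. The fundamental currents are the $qq$-characters of Nekrasov \cite{Ne} and of Kimura and Pestun \cite{KP}. To our knowledge, no coset realization was known in types $D$ and $E$.

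Now we describe the proof, which is uniform in the type. Its outline follows \cite{ACL}: one replaces the Verma module by a Wakimoto module \cite{FF1} and removes the level one currents from the positive part by a gauge transformation. Free field realizations at arbitrary level were given in type $A$ in \cite{AOS} (cf. \cite{BBF}). We construct the Wakimoto modules that we need from a loop version of Feigin's homomorphism \cite{Ber} and of the ratios of minors in \cite{BK}. The use of two reduced words is modelled on the cluster realizations of $U_q(\g)$ in \cite{SS,Ip}. The gauge transformation is a multiple integral of the kind used for the universal $R$-matrix in \cite{DKP}. The current $T_i(z)$ is a product of extremal components of two vertex operators for the Drinfeld coproduct (cf. \cite{DI2}). We identify it through a uniqueness property, proved by adapting the right-negativity argument of \cite{FM}.

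The paper is organized as follows. Section 2 recalls quantum affine algebras and deformed $W$-algebras and proves the uniqueness property. Section 3 constructs the Wakimoto modules. In Section 4 we define the coset currents and state the main theorem, which is proved in Section 5.

Throughout, $0<|q|<1$ and $\N$ is the set of nonnegative integers. We write $(a_{ij})_{i,j\in I}$ for the Cartan matrix of $\g$, and $Q\subset P$, $\al_i$, $\om_i$, $\rho$, $w_0$ have their usual meanings. The number of positive roots is $N=|I|h/2$, and $\al_{i^*}=-w_0\al_i$. We set $\delta(x)=\sum_{n\in\Z}x^n$. A rational function which multiplies operators is expanded in nonnegative powers of its displayed argument. Logarithms are fixed where fractional powers occur.

\section{Quantum affine algebras and deformed $W$-algebras}

This section fixes conventions and recalls the known results that we use.

\subsection{Quantum affine algebras}
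Set
\[
g_{ij}(x)=\frac{q^{a_{ij}}-x}{1-q^{a_{ij}}x},\qquad
\eta(x)=\frac{q(1-x)}{1-q^2x},\qquad
\kappa(x)=\frac{q-q^{-1}x}{1-x}.
\]
As rational functions, $g_{ij}(x)g_{ij}(1/x)=1=\kappa(x)\eta(1/x)$ and
\begin{equation}\label{gk}
g_{ii}(x)=\frac{\eta(x)}{\eta(1/x)}=\kappa(x)\kappa(q^2x),\qquad g_{ij}(x)=\kappa(qx)^{-1}\ \text{ if }a_{ij}=-1.
\end{equation}
For any such function $f$ write $f(x)=f(0)\exp\sum_{n>0}f[n]x^n$. Then $g_{ij}[n]=(q^{na_{ij}}-q^{-na_{ij}})/n$, and this matrix is invertible since $|q|\neq1$. For a family $x_{j,\pm n}$ ($j\in I$, $n>0$) we define $x^*_{i,\pm n}$ by $x_{j,\pm n}=\sum_i ng_{ji}[n]x^*_{i,\pm n}$. Sums over $n$ inside exponentials run over $n>0$.

\begin{de}
For $C\in\CC^\times$, the algebra $U_C$ is generated by $K_\mu$ ($\mu\in P$) and the coefficients of
\[
E_i(z)=\sum_{n\in\Z}E_{i,n}z^{-n},\quad F_i(z)=\sum_{n\in\Z}F_{i,n}z^{-n},\quad
\vp_i^\pm(z)=K_{\pm\al_i}e^{\sum h_{i,\pm n}z^{\mp n}}.
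\]
The $K_\mu$ form a copy of $P$, under which $E_i$, $F_i$, $h_{i,n}$ have weights $\al_i$, $-\al_i$, $0$. The other relations are
\begin{align*}
\text{(U1)}\quad&[h_{i,n},h_{j,m}]=\delta_{n+m,0}\,g_{ij}[n](1-C^n)\quad(n\ge m),\\
\text{(U2)}\quad&\vp_i^+(z)E_j(w)=g_{ij}(w/z)E_j(w)\vp_i^+(z),\\
&E_j(w)\vp_i^-(z)=g_{ij}(z/w)\vp_i^-(z)E_j(w),\\
\text{(U3)}\quad&\vp_i^+(z)F_j(w)=g_{ij}(Cw/z)^{-1}F_j(w)\vp_i^+(z),\\
&F_j(w)\vp_i^-(z)=g_{ij}(z/w)^{-1}\vp_i^-(z)F_j(w),\\
\text{(U4)}\quad&[E_i(z),F_j(w)]=\delta_{ij}\bigl(\delta(Cw/z)\vp_i^+(z)-\delta(w/z)\vp_i^-(z)\bigr),\\
\text{(U5)}\quad&(z-q^{-a_{ij}}w)F_i(z)F_j(w)=(q^{-a_{ij}}z-w)F_j(w)F_i(z).
\end{align*}
We include in (U5) the Serre relations for the $F_i(z)$ (commutativity if $a_{ij}=0$), and the same relations with $E_i(1/z)$ in place of $F_i(z)$.
\end{de}

Up to rescaling of the generators, $U_C$ is Drinfeld's presentation \cite{Dr,Be} of $U_q(\widehat\g)$ at level $k$, where $C=q^{2k}$. We always write
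\[
C'=q^2C,\qquad p=q^{2h}C,\qquad p'=q^{2h}C'.
\]
A \emph{graded module} is a module $M=\bigoplus_{d\in d_0+\N}M_d$ on which generators with index $n$ lower the degree by $n$. On it, the matrix coefficients of a product of currents are expansions of rational functions, with at most the simple poles prescribed by (U1)--(U5).

Let $M(\la,C)$ be the Verma module whose highest weight is the character $K_\mu\mapsto\la^\mu$ of $P$. We call $\la$ \emph{generic} if it lies outside a suitable countable union of proper subvarieties. By Tanisaki \cite{Ta}, the Drinfeld pairing is nondegenerate, the quantum Casimir operator exists, and Verma modules and irreducible integrable highest weight modules have the classical characters. The Casimir operator then gives the following in the usual way.

\begin{prop}\label{verma}
If $p$ is not a root of unity and $\la$ is generic, then every $U_C$-module in category $\cO$ with weights in $\la q^P$ is a direct sum of Verma modules, and these are irreducible.
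\end{prop}

On a finite-dimensional $U_1$-module, $\vp_j^\pm(w)$ are the expansions at $\infty$ and $0$ of one rational function. The eigenvalues of these functions on a joint eigenvector form its \emph{$\ell$-weight}. We use the following facts (see \cite[Chapter 12]{CP} and \cite[Lemma 6.8]{FM}).

\begin{prop}\label{fund}
For $i\in I$ and $z\in\CC^\times$, the irreducible $U_1$-module $V_i$ with highest weight $\om_i$ and highest $\ell$-weight $(\kappa(z/w)^{\delta_{ij}})_j$ is finite-dimensional. Its lowest $\ell$-weight is $(\kappa(q^hz/w)^{-\delta_{i^*j}})_j$.
\end{prop}

We use Drinfeld's topological Hopf structure (see \cite{DI1,En,Da}). The tensor product of graded modules with parameters $C_1$, $C_2$ is a $U_{C_1C_2}$-module by
\begin{equation}\label{cop}
\begin{aligned}
\Delta E_i(z)&=E_i(z)\otimes1+\vp_i^-(z)\otimes E_i(z),\\
\Delta F_i(z)&=1\otimes F_i(z)+F_i(C_2z)\otimes\vp_i^+(C_2z),\\
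\Delta\vp_i^-(z)&=\vp_i^-(z)\otimes\vp_i^-(z),\qquad\Delta\vp_i^+(z)=\vp_i^+(z)\otimes\vp_i^+(z/C_1).
\end{aligned}
\end{equation}
For graded $U_C$-modules $M$, $M'$, the adjoint action is
\begin{equation}\label{ad}
\begin{aligned}
\ad\vp_i^\pm(w)X&=\vp_i^\pm(w)X\vp_i^\pm(w)^{-1},\\
\ad E_i(w)X&=E_i(w)X-(\ad\vp_i^-(w)X)E_i(w),\\
\ad F_i(w)X&=[F_i(w/C),X]\vp_i^+(w)^{-1}.
\end{aligned}
\end{equation}
All sums here are finite in each matrix coefficient, so \eqref{ad} makes $\prod_{d,d'}\Hom(M_d,M'_{d'})$ a $U_1$-module.

\subsection{Lattice modules}
Let $[b_{i,n},b_{j,-n}]=g_{ij}[n]/(1-q^{2n})$ for $n>0$, the other brackets being zero. For a class in $P/Q$ set $L=\bigoplus_\be L_\be$, where $\be$ runs over the class and $L_\be=\CC[b_{i,-n}]e^\be$. Let $e_\al$ ($\al\in Q$) be the usual shift operators, with $e_\al e_{\al'}=(-1)^{(\al,\al')}e_{\al'}e_\al$, and let $z^\mu$ act on $L_\be$ as $z^{(\mu,\be)}$. By \cite{FJ}, $L$ is a graded $U_{q^2}$-module. On it $h_{i,\pm n}=(1-q^{2n})b_{i,\pm n}$, and $E_i$, $F_i$ act as
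\begin{align*}
X_i^+(z)&=e_{\al_i}z^{1+\al_i}e^{\sum b_{i,-n}z^n}e^{\sum b_{i,n}z^{-n}},\\
X_i^-(z)&=(q-q^{-1})e_{\al_i}^{-1}(qz)^{1-\al_i}e^{-\sum q^{2n}b_{i,-n}z^n}e^{-\sum b_{i,n}z^{-n}}.
\end{align*}
We write $\Phi_i^\pm(z)$ for $\vp_i^\pm(z)$ on $L$. The product $X_i^\pm(z)X_i^\pm(w)$ has no pole, and it vanishes at $z=w$ and at $z=q^{\mp2}w$.

\subsection{Deformed $W$-algebras}
Assume that $p$, $p'$ are not roots of unity. Consider the Heisenberg algebra with
\begin{equation}\label{s}
[s_{i,n},s_{j,-n}]=g_{ij}[n]\frac{q^{2n}(1-p^n)}{(1-q^{2n})(1-p'^n)}\qquad(n>0).
\end{equation}
For $y\in(\CC^\times)^I$ let $\pi_y$ be its Fock module, equipped with the fields
\begin{align*}
S_i(z)&=e^{\sum s_{i,-n}z^n}e^{\sum s_{i,n}z^{-n}},\\
Y_i(z)&=y_i\,e^{\sum(q^{-2n}-1)(1-p'^n)s^*_{i,-n}z^n}e^{\sum(1-q^{2n})(1-p'^{-n})s^*_{i,n}z^{-n}}.
\end{align*}
Put $y^{\al_j}=\prod_ly_l^{a_{jl}}$ and
\begin{equation}\label{A}
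A_j(z)=\no{Y_j(z)Y_j(q^2z)\prod_{l:\,a_{jl}=-1}Y_l(qz)^{-1}}=y^{\al_j}\no{S_j(p'z)S_j(z)^{-1}}.
\end{equation}
Whenever $y^{\al_j}=q^2p'^{-m}$ with $m\in\Z$, we have the \emph{screening operator}
\begin{equation}\label{scr}
\mathsf S_j=\Res_v v^{-m}S_j(v):\ \pi_y\to\pi_{y'},\qquad y'_l=p^{\delta_{jl}}y_l.
\end{equation}
Up to shifts of arguments, these are the fields and screening operators of \cite{FR}, with their two parameters equal to $p^{1/2}$ and $qp^{1/2}$. Both $S_j(v)Y_i(z)$ and $p^{\delta_{ij}}Y_i(z)S_j(v)$ are expansions of
\begin{equation}\label{SY}
\left(\frac{v-pz}{v-z}\right)^{\delta_{ij}}\no{S_j(v)Y_i(z)}.
\end{equation}

The \emph{jets} of a function $\tau(u)$ at $a$ are the values $(u\partial_u)^r\tau(a)$, $r\in\N$. Fix $i\in I$. For a polynomial $R$ in the jets of functions $\tau_l$ ($l\in I$) at points of $q^\N$, set
\[
\Theta_R(z)=\no{Y_i(z)\,R|_{\tau_l(u)=A_l(zu)^{-1}}}.
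\]
We call $R$ \emph{admissible} if $\Theta_R(z)$ commutes with all screening operators. The \emph{symbol} of an operator on a Fock module is the series in commuting variables whose normal ordering is that operator.

\begin{lem}\label{uniq}
Assume $p\notin q^\Z$.

(1) If $\mathsf S_j\Theta_R(z)=\Theta_{R'}(z)\mathsf S_j$ for one screening operator with index $j$, then $R=R'$ and the relation holds for all screening operators with index $j$.

(2) An admissible polynomial with zero constant term is zero.
\end{lem}

\begin{proof}
Set $z=1$. We evaluate symbols at points with finitely many nonzero coordinates, so that each $\log S_l(v)$ is an arbitrary Laurent polynomial without constant term. Since $p'\notin q^\Z$, the jets of the $S_l$ and of the $\tau_l=A_l^{-1}$ at points of $q^\Z$ are independent, by \eqref{A}. Let $R_v$ be obtained from $R$ by the substitutions
\begin{align*}
\tau_j(u)&\mapsto\tau_j(u)\frac{(v-u)(v-q^2u)}{(v-pu)(v-p'u)},\\
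\tau_l(u)&\mapsto\tau_l(u)\frac{v-pqu}{v-qu}\quad\text{for }a_{jl}=-1,
\end{align*}
followed by multiplication by $((v-p)/(v-1))^{\delta_{ij}}$. It is rational in $v$, with poles in $q^\Z\cup p'q^\Z$. By \eqref{SY}, the relation in (1) says that
\[
\oint_{|v|\gg1}v^{-m}S_j(v)R_v\,dv=\oint_{|v|\ll1}v^{-m}S_j(v)R'_v\,dv.
\]
Hence $\oint_{|v|\gg1}v^{-m}S_j(v)(R-R')_v\,dv$ is a finite sum of residues in $\CC^\times$, and depends on only finitely many jets. Vary $\log S_j$ by Laurent polynomials without constant term which vanish to high order at all the points involved. This shows that $v^{-m}S_j(v)(R-R')_v$ is a constant multiple of $v^{-1}$. A nonconstant $S_j(v)$ is not rational, so $(R-R')_v=0$. Letting $v\to\infty$ gives $R=R'$.

Now move the residues at $p'q^\Z$ to $q^\Z$ by \eqref{A}. The relation becomes
\[
\sum_{v\in q^\Z}\Res\,v^{-m}S_j(v)\bigl(R_v+p\,\tau_j(v)^{-1}R_{p'v}\bigr)=0.
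\]
By the independence of the jets, this means that
\begin{equation}\label{reg}
R_v+p\,\tau_j(v)^{-1}R_{p'v}\quad\text{is regular at every }v\in q^\Z.
\end{equation}
This condition does not involve $y$ or $m$, which proves (1).

For (2), suppose $R\ne0$, and let $R^0$ be its homogeneous part of lowest degree. By \eqref{reg}, $R^0_v$ is regular on $p'q^\Z$, for every $j$. Since $R^0$ is not constant, there is a largest $s\in\N$ such that it involves jets at $q^s$, say of $\tau_j$. At $v=p'q^s$, all the factors used to form $R^0_v$ are regular and invertible, except for the factor $(v-p'u)^{-1}$ in the jets of $\tau_j$ at $q^s$. So the expression obtained from $R^0$ by inserting this factor alone is regular at $v=p'q^s$, hence everywhere. Its parts of positive degree in these jets tend to $0$ as $v\to\infty$, so they vanish. This contradicts the choice of $s$ and $j$.
\end{proof}

\begin{de}\label{Wdef}
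Let $R_i$ be the admissible polynomial with constant term $1$. The field $T_i^{\rm Fock}(z)=\Theta_{R_i}(z)$ is the \emph{$i$-th fundamental current}. For $p\in q^\Z$ it is defined by continuity in $p$. The \emph{deformed $W$-algebra} $\cW_{p,p'}(\g)$ is topologically generated by the coefficients of the fundamental currents, subject to all relations which hold on all the $\pi_y$.
\end{de}

Here a relation is a homogeneous, possibly infinite, linear combination of words in the coefficients such that, for each $d$, almost every word has a right factor lowering the degree by more than $d$. For $\mathfrak{sl}_2$ one has $T^{\rm Fock}(z)=Y(z)+\no{Y(q^2z)^{-1}}$, the deformed Virasoro current. A general formula is given in \cite{KP}. We shall not use it, as the existence of $R_i$ will follow from our proof.

\section{Wakimoto modules}

In this section we construct the free field modules needed in Section 5.

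\subsection{Loop analogues of minors}
Let $\mathfrak F$ be the free algebra on the coefficients of $f_i(u)=\sum f_{i,n}u^{-n}$. Define homomorphisms $\theta_j^\pm(w)$ and twisted derivations $\partial_j^\pm(w)$ by
\begin{gather*}
\theta_j^+(w)f_i(u)=g_{ij}(u/w)f_i(u),\qquad\theta_j^-(w)f_i(u)=g_{ij}(w/u)f_i(u),\\
\partial^+(xx')=\partial^+(x)x'+\theta^+(x)\partial^+(x'),\qquad\partial^-(xx')=\partial^-(x)\theta^-(x')+x\,\partial^-(x'),
\end{gather*}
and $\partial_j^\pm(w)f_{i,n}=\delta_{ij}w^n$. The operators $\partial_i^+(z)$ and $\partial_j^-(w)$ commute. The formula
\begin{equation}\label{pair}
\bigl(f_{j_1}(1/z_1)\cdots f_{j_n}(1/z_n),x\bigr)=\partial^+_{j_n}(z_n)\cdots\partial^+_{j_1}(z_1)x,
\end{equation}
for $x$ of length $n$, defines the standard symmetric pairing of Drinfeld currents. Its radical $\mathfrak r$ is an ideal containing the relations (U5) for the $F_i$ (see \cite{En}). It is stable under $\partial^+$, and hence under $\partial^-$.

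Fix $i$. The quadratic relation for $f_m=f_{i,m}$ reads
\begin{equation}\label{str}
\begin{aligned}
f_mf_{m+1}&=q^2f_{m+1}f_m,\\
f_mf_n&=q^2f_nf_m+q^2f_{m+1}f_{n-1}-f_{n-1}f_{m+1}\quad(m+1<n).
\end{aligned}
\end{equation}
The map
\[
\Upsilon(f_{m_1}\cdots f_{m_n})=\sum_{\sigma\in S_n}\sigma\Bigl(u_1^{m_1}\cdots u_n^{m_n}\prod_{a<b}\eta(u_b/u_a)^{-1}\Bigr)
\]
respects \eqref{str}. It sends the words with $m_1\ge\dots\ge m_n$ to nonzero multiples of Hall--Littlewood polynomials. So it identifies words of length $n$ modulo \eqref{str} with symmetric Laurent polynomials in $n$ variables. Under $\Upsilon$, the operator $\partial_i^+(w)$ sets one variable equal to $w$ and multiplies by $\prod_b\eta(u_b/w)$. The same holds for $\partial_i^-(w)$ with $\prod_b\eta(w/u_b)$. From now on we work modulo \eqref{str}, and for a Laurent polynomial $\tau$ we set
\[
\bff_i(\tau)=\sum_{n\ge0}\Upsilon^{-1}\bigl(\tau(u_1)\cdots\tau(u_n)\bigr).
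\]

Fix a reduced word $(i_1,\dots,i_N)$ for $w_0$ and set $i_{2N+1-k}=i_k$. Let $J_1=\{1,\dots,N\}$ and $J_2=\{N+1,\dots,2N\}$. Define
\[
\zeta_{kl}=g_{i_ki_l}\ \ (k>l),\qquad\zeta_{kk}=\eta,\qquad\zeta_{kl}=1\ \ (k<l).
\]
Let $\mathcal J$ be the algebra of functions of $(\tau_1,\dots,\tau_{2N})$ generated by all jets at points $a\in\CC^\times$ and by the $\tau_k(a)^{-1}$. It is $\Z^{2N}$-graded. We order $\Z^{2N}$ lexicographically, comparing last coordinates first, and set $\wt a=\sum a_k\al_{i_k}$. Define homomorphisms on $\mathcal J$ by multiplying each $\tau_l(u)$ by the following factor:
\begin{gather*}
\vartheta_k^+(w):\ \zeta_{kl}(u/w),\qquad\vartheta_k^-(w):\ \zeta_{lk}(w/u),\\
\theta_j^+(w):\ g_{ji_l}(u/w),\qquad\theta_j^-(w):\ g_{ji_l}(w/u).
\end{gather*}
For $J=J_1$, $J_2$ or $J_1\cup J_2$ let $\bL_J=\prod_{k\in J}\bff_{i_k}(\tau_k)$, in increasing order of $k$. The two meanings of $\theta_j^\pm(w)\bL_J$ agree, and the Leibniz rules give
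\begin{equation}\label{dL}
\partial_j^\pm(w)\bL_J=\sum_{k\in J,\ i_k=j}\tau_k(w)\,\vartheta_k^\pm(w)\bL_J.
\end{equation}
Let $\mathfrak F$ act on a finite-dimensional $U_1$-module through the $F_i$. Then (U3) and (U4) give
\begin{gather}
\bL_J\vp_j^+(w)=\vp_j^+(w)\,\theta_j^+(w)\bL_J,\qquad\vp_j^-(w)\bL_J=(\theta_j^-(w)\bL_J)\vp_j^-(w),\label{phiL}\\
[E_j(w),\bL_J]=\sum_{k\in J,\ i_k=j}\tau_k(w)\bigl(\vp_j^+(w)\,\vartheta_k^+(w)\bL_J-(\vartheta_k^-(w)\bL_J)\vp_j^-(w)\bigr).\label{EL}
\end{gather}

Take $J=J_1$ and a module $V_i$. The case $J=J_2$ differs only in the numbering. Set $\mu_N=\om_i$, $\mu_{k-1}=s_{i_k}\mu_k$ and $n_k=(\al_{i_k},\mu_k)\ge0$, where $s_{i_k}$ is the simple reflection. Let $v_k$ span the weight space of the extremal weight $\mu_k$, and let $v_k^*$ be the dual weight functional.

\begin{lem}\label{minor}
(1) The matrix coefficients of $\bL_J$ on $V_i$ lie in $\mathcal J$.

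(2) $D=\langle v_0^*,\bL_Jv_N\rangle$ is a nonzero multiple of a monomial in values $\tau_k(a)$, of degree $(n_1,\dots,n_N)$.

(3) The leading homogeneous part of $D_k=\langle v_{k-1}^*,\bL_Jv_N\rangle$ is a nonzero multiple of such a monomial, of degree $(0,\dots,0,n_k,\dots,n_N)$.
\end{lem}

\begin{proof}
The commutator with $h_{j,r}$ acts on words in $F_j$ as multiplication by a nonzero multiple of $\sum_au_a^r$. So the symmetric Laurent polynomials which act as zero form an ideal of finite codimension. The ideal that it generates in the ring of all Laurent polynomials contains $\chi(u_1),\dots,\chi(u_n)$ for some polynomial $\chi\neq0$, and by averaging it has no further symmetric elements. Thus $\bff_j(\tau)$ depends only on $\tau$ modulo $\chi$. This proves (1).

The functional $G\mapsto\langle v_{k-1}^*,\Upsilon^{-1}(G)v_k\rangle$ is an eigenvector for all power sums. It is nonzero because $F_{i_k,0}^{n_k}v_k\ne0$. Hence it is a multiple of the evaluation at a point, and
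\begin{equation}\label{step}
\langle v_{k-1}^*,\bff_{i_k}(\tau)v_k\rangle=c\,\tau(a_1)\cdots\tau(a_{n_k}),\qquad c\neq0.
\end{equation}
Let $U^+$ be generated by all $E_{j,r}$. The space $U^+v_{k-1}$ contains $v_k$. It is stable under the $F_{i_k,r}$, since these kill $v_{k-1}$. So $\bff_{i_{k+1}}\cdots\bff_{i_N}v_N\in U^+v_k$ has only weights $\ge\mu_k$. Dually, $v_0^*\bff_{i_1}\cdots\bff_{i_k}$ is supported on weights $\le\mu_k$. Therefore $D$ is the product of the factors \eqref{step}, which is (2).

In $D_k$ the degree in $\tau_N$ is at most $n_N$. If it equals $n_N$, the degree in $\tau_{N-1}$ is at most $n_{N-1}$, and so on. With \eqref{step} this gives (3).
\end{proof}

For each $k$ we choose $V_i$ with $n_k>0$. Doing so for both halves, we get $2N$ elements $D_k$ whose leading degrees form a basis of $\mathbb Q^{2N}$.

\begin{lem}\label{gam}
For $i\in I$ and $m=1,2$ there is $\gamma_i^{(m)}\in\mathcal J$ of weight $-\al_i$, involving only the $\tau_k$ with $k\in J_m$, such that
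\begin{gather}
\theta_j^\pm(w)\gamma_i^{(m)}=g_{ij}(w^{\mp1})^{-1}\gamma_i^{(m)},\label{g0}\\
\sum_{k\in J_1,\ i_k=j}\tau_k(w)\bigl(g_{ij}(1/w)\vartheta_k^+(w)-\vartheta_k^-(w)\bigr)\gamma_i^{(1)}=\delta_{ij}\delta(w),\label{g1}\\
\sum_{k\in J_2,\ i_k=j}\tau_k(w)\bigl(\vartheta_k^+(w)-g_{ij}(w)\vartheta_k^-(w)\bigr)\gamma_i^{(2)}=-\delta_{ij}\delta(w).\label{g2}
\end{gather}
\end{lem}

\begin{proof}
Write $\psi_v^\pm(w)$ for the eigenvalue of $\vp_j^\pm(w)$ on $v$. Since $D$ is a monomial, $\vartheta_k^\pm(w)D=d_k^\pm(w)D$ with $d_k^\pm\in\CC[[w^{\mp1}]]$. Take the $(v_0^*,v_N)$ coefficient of \eqref{EL}. The left side vanishes and the terms on the right have distinct degrees, so $\psi_{v_0}^+d_k^+=\psi_{v_N}^-d_k^-$. Both sides must then be constant. At $w=\infty$ the left side is $q^{(\al_j,\mu_{k-1})+n_k}=1$. Hence
\begin{equation}\label{DD}
\vartheta_k^+(w)D=D/\psi_{v_0}^+(w),\qquad\vartheta_k^-(w)D=D/\psi_{v_N}^-(w).
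\end{equation}

For $m=2$ use $V_i$, and let $v'$ have weight $\om_i-\al_i$. After rescaling $v'$ and the spectral parameter, $E_j(w)v'=\delta_{ij}\delta(w)v_N$. By (U2), $\psi_{v'}/\psi_{v_N}=g_{ij}(w)$. Put $\gamma_i^{(2)}=\langle v_0^*,\bL_{J_2}v'\rangle/D$. Then \eqref{g2} follows from \eqref{DD} and the $(v_0^*,v')$ coefficient of \eqref{EL}.

For $m=1$ use $V_{i^*}$, and choose a weight functional $v''$ with $v''E_j(w)=\delta_{ij}\delta(w)v_0^*$. Then $\gamma_i^{(1)}=\langle v'',\bL_{J_1}v_N\rangle/D$ satisfies \eqref{g1} in the same way. In both cases \eqref{g0} follows from \eqref{phiL}.
\end{proof}

\subsection{Free fields}
Define a bilinear form on $\Z^{2N}$ by $q^{\langle\epsilon_k,\epsilon_l\rangle}=\zeta_{kl}(0)$. It is unitriangular, and $\langle a,b\rangle+\langle b,a\rangle=(\wt a,\wt b)$. Let $\TT$ be the algebra with basis $t^aK_\mu$ and relations
\[
t^at^b=q^{\langle a,b\rangle}t^{a+b},\qquad K_\mu t^a=q^{(\mu,\wt a)}t^aK_\mu,\qquad K_\mu K_\nu=K_{\mu+\nu}.
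\]
Let $\cP=\CC[x_{k,n}\mid1\le k\le2N,\ n>0]$ with $\deg x_{k,n}=n$, and let $\partial_{k,n}=\partial/\partial x_{k,n}$. Set
\[
t_k(z)=t^{\epsilon_k}e^{\sum x_{k,n}z^n}e^{\sum_{l,n}\zeta_{kl}[n]\partial_{l,n}z^{-n}},
\]
so that $t_k(z)t_l(w)=\zeta_{kl}(w/z)\no{t_k(z)t_l(w)}$. Here the normal ordering of a monomial of degree $a$ in the $t^{\epsilon_k}$ is $t^a$.

For $\Xi\in\mathcal J$ let $\Xi[z]$ be the normally ordered field obtained by substituting $t_k(zu)$ for $\tau_k(u)$. Its coefficients lie in $\TT\otimes\End\cP$. Wick's formula reads
\begin{equation}\label{wick}
\begin{aligned}
t_k(w)\Xi[z]&=\no{t_k(w)(\vartheta_k^+(w/z)\Xi)[z]},\\
\Xi[z]t_k(w)&=\no{t_k(w)(\vartheta_k^-(w/z)\Xi)[z]}.
\end{aligned}
\end{equation}
The identities of Section 3.1 remain true for symbols. Indeed, after clearing denominators they are polynomial identities, and a symbol is a Laurent polynomial in $u$ modulo oscillator monomials of large degree.

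Set
\[
K_i^+(z)=K_{\al_i}e^{\sum_{l,n}g_{ii_l}[n]\partial_{l,n}z^{-n}},\qquad K_j^-(z)=K_{-\al_j}e^{\sum_{l,n}d_{jl}(n)x_{l,n}z^n},
\]
where the $d_{jl}(n)$ solve the triangular system $\sum_l\zeta_{kl}[n]d_{jl}(n)=g_{i_kj}[n]$. Then $K^\pm_i$ and $t_k$ satisfy (U2), with $t_k$ in place of $E_{i_k}$.

\begin{lem}\label{KK}
$K_i^+(z)K_j^-(w)=g_{ij}(w/z)g_{ij}(q^{-2h}w/z)^{-1}K_j^-(w)K_i^+(z)$.
\end{lem}

\begin{proof}
Fix $n$ and put $v=q^{-n}$. On $\CC^I$ define $\sigma_ie_j=e_j-(g_{ij}[n]/\eta[n])e_i$. Thus $\sigma_ie_i=-v^2e_i$, and $\sigma_ie_j=e_j+ve_i$ if $a_{ij}=-1$. These operators satisfy the braid relations. The triangular system says that
\[
e_j-\sum_{l\le k}d_{jl}(n)e_{i_l}=\sigma_{i_k}\cdots\sigma_{i_1}e_j.
\]
For $k=2N$ the product is the full twist, which is central in the braid group. It preserves each line $\CC e_i$, so it is a scalar. Its determinant is $v^{4N}$, its entries are polynomials in $v$, and it is the identity at $v=1$. So it equals $v^{2h}$. Hence $\sum_lg_{ii_l}[n]d_{jl}(n)=g_{ij}[n](1-q^{-2hn})$, as required.
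\end{proof}

Let $\Pi=\CC[a_{i,-n}]$ be the Fock module for $[a_{i,n},a_{j,-n}]=g_{ij}[n](q^{-2hn}-C^n)$, and put $H_i^\pm(z)=\la^{\pm\al_i}e^{\sum a_{i,\pm n}z^{\mp n}}$. Define
\begin{gather*}
\vp_i^\pm(z)=K_i^\pm(z)H_i^\pm(z),\qquad E_i^{(m)}(z)=\sum_{k\in J_m,\ i_k=i}t_k(z),\\
F_i^{(1)}(z)=\vp_i^-(z)\gamma_i^{(1)}[z],\qquad F_i^{(2)}(z)=\gamma_i^{(2)}[Cz]\vp_i^+(Cz).
\end{gather*}
By \eqref{g1}, \eqref{g2} and \eqref{wick},
\begin{equation}\label{half}
\begin{aligned}
{}[E_j^{(m)}(z),F_i^{(1)}(w)]&=\delta_{m1}\delta_{ij}\delta(w/z)\vp_i^-(z),\\
[E_j^{(m)}(z),F_i^{(2)}(w)]&=-\delta_{m2}\delta_{ij}\delta(Cw/z)\vp_i^+(z).
\end{aligned}
\end{equation}
For the mixed cases we used \eqref{g0}: if $k\in J_2$, then $\vartheta_k^+=\theta_{i_k}^+$ and $\vartheta_k^-=1$ on $\gamma^{(1)}_i$, and if $k\in J_1$, then $\vartheta_k^+=1$ and $\vartheta_k^-=\theta^-_{i_k}$ on $\gamma_i^{(2)}$.

Write $a=a'+a''$ with $a'\in\Z^{J_1}$ and $a''\in\Z^{J_2}$. Let $\TT'\subset\TT$ be the subalgebra spanned by the $t^aK_{\wt a'-\wt a''}$. The coefficients of $F_i^{(m)}(z)$ lie in $\TT'\otimes\End(\cP\otimes\Pi)$.

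\begin{lem}\label{comm}
Let $V$ be any vector space. If $X\in\TT'\otimes\End(\cP\otimes V)$ has nonzero weight in $\TT'$ and commutes with all $E_j^{(1)}(w)$ and $E_j^{(2)}(w)$, then $X=0$.
\end{lem}

\begin{proof}
By \eqref{EL} and \eqref{wick},
\begin{equation}\label{ELop}
\begin{aligned}
{}[E_j(w/z),\bL_{J_m}[z]]={}&\vp_j^+(w/z)E_j^{(m)}(w)\bL_{J_m}[z]\\
&-\bL_{J_m}[z]E_j^{(m)}(w)\vp_j^-(w/z),
\end{aligned}
\end{equation}
where the currents with argument $w/z$ act on $V_i$. By induction on $r$, $X$ commutes with $\langle v^*,\bL_{J_m}[z]v_N\rangle$ for $v^*$ in the span of the $v_N^*E_{j_1,n_1}\cdots E_{j_r,n_r}$. (This span is stable under $\vp^+_j$.) So $X$ commutes with every $D_k[z]$.

Suppose $X\neq0$, with leading term $t^aK_{\wt a'-\wt a''}\otimes X'$. By Lemma \ref{minor}, the leading term of $D_k[z]$ is a multiple of $t^b\otimes e^-(z)e^+(z)$, where $e^-$ and $e^+$ are exponentials of creation and annihilation operators. The leading terms commute, so
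\[
q^{2\langle a',b\rangle-2\langle b,a''\rangle}\,e^-(z)^{-1}X'e^-(z)=e^+(z)X'e^+(z)^{-1}.
\]
The left side is a series in $z$ and the right side is a series in $z^{-1}$. Their constant terms give $\langle a',b\rangle=\langle b,a''\rangle$. This holds for a basis, hence for all $b$. Taking $b\in\Z^{J_1}$ gives $a'=0$, and then $a''=0$. This contradicts $\wt a\ne0$.
\end{proof}

\begin{prop}\label{ff}
The elements $\la^\mu K_\mu$ and the fields $\vp_i^\pm$, $E_i=E_i^{(1)}+E_i^{(2)}$, $F_i=-F_i^{(1)}-F_i^{(2)}$ satisfy the relations of $U_C$. The fields $F_i^{(1)}$ alone satisfy (U5).
\end{prop}

\begin{proof}
Relations (U1)--(U3) follow from Lemma \ref{KK} and \eqref{g0}, and (U4) follows from \eqref{half}. By \eqref{pair}, \eqref{dL} and \eqref{wick}, the image of $x\in\mathfrak F$ under $f_i(u)\mapsto E_i(1/u)$ is the normal ordering of $(x,\bL_{J_1\cup J_2})$ at $\tau_k=t_k$. It vanishes for $x\in\mathfrak r$. This gives (U5) for the $E_i$.

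Let $x(F)$ be the image of $x$ under $f_i\mapsto F_i$. By \eqref{half} and (U3),
\begin{align*}
[E_j^{(1)}(z),x(F)]&=-(\partial_j^-(z)x)(F)\,\vp_j^-(z),\\
[E_j^{(2)}(z),x(F)]&=\vp_j^+(z)\,(\partial_j^+(z/C)x)(F).
\end{align*}
For homogeneous $x\in\mathfrak r$ the right sides vanish by induction on the length, so $x(F)=0$ by Lemma \ref{comm}. The part of $x(F)$ with $\wt a''=0$ is $\pm x(F^{(1)})$, which therefore vanishes too.
\end{proof}

\subsection{The highest weight submodule}
Let $\TT_1$ be the span of the $t^a$ with $a\in\Z^{J_1}$. It is a $\TT$-module as follows. For $x$ of pure weight, $K_\mu x=q^{(\mu,\wt x)}x$. For $k\in J_1$, $t^{\epsilon_k}$ acts by left multiplication and $t^{\epsilon_{2N+1-k}}$ acts by $x\mapsto-q^{(\al_{i_k},\wt x)}xt^{\epsilon_k}$. So $\TT_1\otimes\cP\otimes\Pi$ is a graded $U_C$-module. The vector $\vac=1\otimes1\otimes1$ is killed by all $E_{i,0}$, so it is a highest weight vector of weight $\la$.

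Let $\cM\subset\TT_1\otimes\cP$ consist of the vectors killed by all sufficiently long words in the $E_{i,0}$. It does not depend on $\la$ or $C$. Set $W(\la,C)=\cM\otimes\Pi$.

\begin{prop}\label{wak}
The space $W(\la,C)$ is stable under $U_C$ and under the fields $F_i^{(m)}$, and it has the character of $M(\la,C)$. If $\la^{2\al_j}=1$, then $F_{j,0}\vac=0$.
\end{prop}

\begin{proof}
We first show that the joint kernel of the $E_{i,0}$ on $\TT_1\otimes\cP_d$ has dimension at most $\dim\cP_d$. Write $\cP=\bigotimes_k\cP^{(k)}$, where $\cP^{(k)}=\CC[x_{k,n}\mid n>0]$. The oscillator part of $t_k(z)$ is Jing's Hall--Littlewood vertex operator $\sum\mathsf H_nz^n$ on $\cP^{(k)}$, times annihilation operators in the factors $l<k$. So its constant term is $\mathsf H_0$ plus terms which increase $\sum_ll\deg_l$. The $\mathsf H_n$ satisfy \eqref{str}, and the vectors $\mathsf H_{\nu_1}\cdots\mathsf H_{\nu_r}1$, for partitions $\nu$, form a basis \cite{Ji}. By \eqref{str}, $\mathsf H_0$ multiplies such a vector by $q^{2r}$, modulo vectors with smaller $\sum\nu_a^2$.

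Hence $\TT_1\otimes\cP_d$ has a filtration with $\dim\cP_d$ subquotients $\TT_1$, on each of which $E_{i,0}$ acts by
\[
x\mapsto e_i'x-q^{(\al_i,\wt x)}xe_i'',\qquad e_i'=\sum_{k\in J_1,\,i_k=i}c'_kt^{\epsilon_k},\quad e_i''=\sum_{k\in J_1,\,i_k=i}c''_kt^{\epsilon_k},
\]
with nonzero $c_k'$, $c_k''$. Take vacuum expectation values in $\cP$ in the constant term of \eqref{ELop}. It follows by induction that for $k\in J_1$ the expectation value of $D_k[z]$ is a homogeneous noncommutative polynomial $u$ in the elements $\sum_{l\in J_1,\,i_l=i}t^{\epsilon_l}$. Let $b$ be its leading degree. If $x$ has pure weight and lies in the joint kernel, then $u(e')x=q^{(\wt b,\wt x)}xu(e'')$. For the leading degree $a$ of $x$ this gives $q^{2\langle a,b\rangle}=(c'/c'')^b$. These equations determine $a$. So the joint kernel on each subquotient has dimension at most one, and the bound follows.

Now let $(\la,C)$ be generic. Then $U_C\vac\cong M(\la,C)$, and it lies in $\cM\otimes\Pi$. As $U_q(\g)$-modules, both spaces are direct sums of irreducible Verma modules. Since $2N+|I|=\dim\g$, the number of summands of $U_C\vac$ in degree $d$ is $\dim(\cP\otimes\Pi)_d$. By our bound, $\cM\otimes\Pi$ has no more summands than that. So $\cM\otimes\Pi=U_C\vac$, which gives the character.

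The generators depend on $(\la,C)$ as Laurent polynomials, so they preserve $\cM\otimes\Pi$ for all $(\la,C)$. So do $F_i^{(1)}$ and $F_i^{(2)}$, which carry different powers of $\la$. Finally, the space of degree $0$ and weight $\la q^{-\al_j}$ is one-dimensional, and $E_{j,0}$ is nonzero on it by \eqref{half}. As $E_{j,0}F_{j,0}\vac=(\la^{\al_j}-\la^{-\al_j})\vac$, the last assertion follows.
\end{proof}

By Proposition \ref{verma}, $W(\la,C)\cong M(\la,C)$ if $p$ is not a root of unity and $\la$ is generic.

\section{The coset currents and the main result}

In this section $M$ is any graded $U_C$-module and $i\in I$ is fixed. We write $\mathbf E_j$, $\mathbf F_j$, $\boldsymbol\vp_j^\pm$ for the currents \eqref{cop} on $M\otimes L$, which has parameter $C'$.

\subsection{Two families of vertex operators}
Let $L'$ be the lattice module whose class differs from that of $L$ by $\om_i$. Choose a shift $e_{\om_i}:L\to L'$ with $e_{\om_i}e_\al=(-1)^{(\om_i,\al)}e_\al e_{\om_i}$. Define $\Psi^+$ from $L$ to $L'$ and $\Psi^-$ from $L'$ to $L$ by
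\[
\Psi^\pm(z)=e_{\om_i}^{\pm1}z^{\pm\om_i}e^{\pm\sum(q^n-q^{-n})b^*_{i,-n}z^n}e^{\pm\sum(q^n-q^{-n})b^*_{i,n}z^{-n}}.
\]
On $M$ define
\[
k^+(z)=K_{\om_i}e^{\sum(q^{2n}-1)h^*_{i,n}z^{-n}},\qquad k^-(z)=K_{\om_i}e^{\sum(q^{-2n}-1)h^*_{i,-n}z^n}.
\]
These four fields commute with all currents of index $j\ne i$. For the index $i$, which we omit, the contractions are
\begin{equation}\label{XP}
\begin{aligned}
X^+(w)\Psi^\pm(z)&:\ (w-q^{-1}z)^{\pm1},&\Psi^\pm(z)X^+(w)&:\ (q^{-1}w-z)^{\pm1},\\
X^-(w)\Psi^\pm(z)&:\ (qw-z)^{\mp1},&\Psi^\pm(z)X^-(w)&:\ (qw-z)^{\mp1}.
\end{aligned}
\end{equation}
Conjugation by $\Phi^+(w)$ or $\Phi^-(w)$ multiplies $\Psi^\pm(z)$ by the corresponding expansion of $\kappa(qz/w)^{\pm1}$. The field $k^+$ satisfies the same exchange relations as $\vp^+$, with $\eta$ in place of $g$. The field $k^-$ satisfies those of $\vp^-$, with $\kappa^{-1}$ in place of $g$. Set
\[
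\cA^0(z)=k^-(q^{2h}z)\otimes\Psi^-(q^{2h-1}z),\qquad\cB^0(z)=k^+(z)\otimes\Psi^+(z/qC).
\]
For $z\in\CC^\times$ we regard them as vectors in the $U_1$-modules \eqref{ad}.

\begin{lem}\label{ext}
(1) $\cB^0(z)$ is killed by all $\ad E_j(w)$ and by $(\ad F_{j,0})^{1+\delta_{ij}}$. Its $\ell$-weight is $\kappa(z/w)^{\delta_{ij}}$.

(2) $\cA^0(z)$ is killed by all $\ad F_j(w)$ and by $(\ad E_{j,0})^{1+\delta_{ij}}$. Its $\ell$-weight is $\kappa(q^{2h}z/w)^{-\delta_{ij}}$.
\end{lem}

\begin{proof}
Only $j=i$ needs attention. The $\ell$-weights and the first assertions follow from the relations above, for each of the two terms of \eqref{cop} separately. The same relations show that the two terms of $\ad F(w)\cB^0(z)$ are expansions of one rational function, with a simple pole at $w=z$. For $\ad E(w)\cA^0(z)$ the same holds with a pole at $w=q^{2h-2}z$. By (U2), (U3) and (U5), each further application of $\ad F_j(w)$, respectively $\ad E_j(w)$, is again the difference of two expansions of one rational function.

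Consider $\mathbf F(w_1/C')\mathbf F(w_2/C')\cB^0(z)$. Its residue at $w_2=z$ can have poles only at $w_1=z$ and $w_1=q^{-2}z$. The first is cancelled because $\mathbf F\mathbf F$ vanishes at $w_1=w_2$. The second occurs only in the terms whose first factor is $F\otimes\Phi^+$. These terms contain $\kappa(z/w_1)$, which vanishes there. Hence $\ad F(w_1)\ad F(w_2)\cB^0(z)=0$.

The argument for $\mathbf E(w_1)\mathbf E(w_2)\cA^0(z)$ is the same. The pole at $w_1=q^2w_2$ occurs only when the first factor is $E\otimes1$, and it is cancelled by $\kappa(q^{2h}z/w_1)^{-1}$.
\end{proof}

By Lemma \ref{ext}, the $U_1$-modules generated by $\cB^0(z)$ and $\cA^0(z)$ are integrable over $U_q(\g)$. So their extremal weight spaces are one-dimensional. Their irreducible quotients are the modules $V_i$ and $V_{i^*}$ of Proposition \ref{fund}. Let $\cB(z)$ be the lowest weight vector obtained from $\cB^0(z)$ by a fixed word in the $\ad F_{j,0}$. Let $\cA(z)$ be the highest weight vector obtained from $\cA^0(z)$ by a fixed word in the $\ad E_{j,0}$.

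By Proposition \ref{fund}, the $\ell$-weights of $\cA(z)$ and $\cB(z)$ are $\kappa(q^hz/w)^{\delta_{i^*j}}$ and its inverse. By (U2)--(U4), there are $\cA'(z)$ and $\cB'(z)$ with
\begin{equation}\label{AB}
\begin{aligned}
\ad E_j(w)\cA(z)&=0,&\ad F_j(w)\cA(z)&=\delta_{i^*j}\delta(q^hz/w)\cA'(z),\\
\ad F_j(w)\cB(z)&=0,&\ad E_j(w)\cB(z)&=\delta_{i^*j}\delta(q^{h-2}z/w)\cB'(z).
\end{aligned}
\end{equation}
Consider the products
\begin{gather}
\mathbf E_{j_1}(u_1)\cdots\mathbf E_{j_r}(u_r)\cA^0(z),\label{pa}\\
\mathbf F_{j_1}(w_1/C')\cdots\mathbf F_{j_r}(w_r/C')\cB^0(z)\prod_a\boldsymbol\vp_{j_a}^+(w_a)^{-1}.\label{pb}
\end{gather}
Each is a \emph{numerator}, with Laurent polynomial matrix coefficients, divided by a polynomial which does not depend on $M$ or $C$.

\begin{lem}\label{supp}
The fields $\cB(z)$, $\cB'(z)$ are linear combinations of derivatives of numerators of \eqref{pb} at points with all $w_a\in\{z,qz,\dots,q^{h-2}z\}$. The fields $\cA(z)$, $\cA'(z)$ are such combinations for \eqref{pa}, with all $u_a\in\{q^hz,\dots,q^{2h-2}z\}$. The coefficients do not depend on $M$ or $C$.
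\end{lem}

\begin{proof}
By the proof of Lemma \ref{ext}, $\ad F_{j_1}(w_1)\cdots\ad F_{j_r}(w_r)\cB^0(z)$ is the numerator times a fixed scalar distribution with finite support. If its weight is that of $\cB(z)$, it is also a scalar distribution times $\cB(z)$. By (U3), each point in the support of the latter satisfies
\[
\prod_ag_{jj_a}(w_a/w)=\kappa(z/w)^{\delta_{ij}}\kappa(q^hz/w)^{\delta_{i^*j}}\qquad(j\in I).
\]
Expand the left side by \eqref{gk}. The functions $\kappa(c/w)$ are multiplicatively independent. In each class modulo $q^\Z$, the point $w_a$ with the least exponent leaves an uncancelled factor $\kappa(w_a/w)$, and the point with the greatest exponent leaves $\kappa(q^2w_a/w)$. So all $w_a$ lie in the stated set. Now pair with a polynomial that equals $1$ to high order at these points and vanishes to high order at the other points of the fixed support. This gives the claim for $\cB$. For $\cB'$ one point is omitted. The argument for $\cA$, $\cA'$ is the same.
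\end{proof}

\subsection{The currents $T_i(z)$}
Let $\mathsf c(z',z)$ be the scalar contraction of $\Psi^-(q^{2h-1}z')\Psi^+(z/qC)$. It is $(q^{2h-1}z')^{-(\om_i,\om_i)}$ times a power series in $z/z'$. We call $C$ \emph{regular} if $C\notin\{q^{-2},q^{-3},\dots,q^{-2h}\}$.

\begin{prop}\label{T}
Let $C$ be regular. The matrix coefficients of $\mathsf c(z',z)^{-1}\cA(z')\cB(z)$ continue analytically to $z'=z$. The resulting field $\widetilde T_i(z)$ on $M\otimes L$ commutes with $U_{C'}$. It is nonzero when $C=1$ and $M$ is the trivial module.
\end{prop}

\begin{proof}
Multiply \eqref{pa}, taken at $z'$, by \eqref{pb}, and expand by \eqref{cop}. The Cartan factors of \eqref{pa} contain only creation operators, and those of \eqref{pb} contain only annihilation operators. By \eqref{XP}, the contractions of $X^+\Psi^+$ and $\Psi^-X^-$ are polynomials. So, apart from $\mathsf c$, the only singularities between the two groups come from $EF$ and $X^+X^-$. They are poles at
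\[
w_b=u_a,\qquad w_b=Cu_a,\qquad w_b=C'u_a.
\]
At $z'=z$, Lemma \ref{supp} gives $u_a/w_b\in\{q^2,\dots,q^{2h-2}\}$, so no pole is met. Thus $\mathsf c^{-1}\cA\cB$, $\mathsf c^{-1}\cA\cB'$ and $\mathsf c^{-1}\cA'\cB$ are all regular at $z'=z$.

By \eqref{ad} and \eqref{AB},
\begin{align*}
\ad E_j(w)\bigl(\cA(z')\cB(z)\bigr)&=\delta_{i^*j}\delta(q^{h-2}z/w)\,\kappa(q^2z'/z)\,\cA(z')\cB'(z),\\
\ad F_j(w)\bigl(\cA(z')\cB(z)\bigr)&=\delta_{i^*j}\delta(q^hz'/w)\,\kappa(z/z')^{-1}\cA'(z')\cB(z),
\end{align*}
with both scalar factors expanded in $z/z'$. Both factors vanish at $z'=z$, and there the product of the two $\ell$-weights is $1$. So $\widetilde T_i(z)$ is invariant under \eqref{ad}, which means that it commutes with $U_{C'}$.

If $M$ is trivial, the numerators are polynomials times normally ordered exponentials. Being eigenvectors of $\ad\vp_j^\pm$, the fields $\cA$ and $\cB$ are then nonzero multiples of single exponentials. For $C=1$, the remaining contractions between them have zeros and poles only where $u_a/w_b\in\{1,q^{-1},q^{-2}\}$, $u_a=q^{-2}z$ or $w_b=q^{2h}z$. None of these occurs, so $\widetilde T_i(z)\neq0$.
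\end{proof}

The field $\widetilde T_i(z)$ is functorial in $M$. Define $y(\la,\be)\in(\CC^\times)^I$ by
\[
y(\la,\be)_l=\la^{2\om_l}q^{2(\rho,\om_l)}p^{-(\om_l,\be)}.
\]
We can now state the main result of this paper.

\begin{thm}\label{main}
Let $\g$ be of type $A$, $D$ or $E$, and let $L$ be a level one lattice module. There are nonzero constants $c_i$ ($i\in I$) such that the currents $T_i(z)=c_i^{-1}\widetilde T_i(z)$ have the following properties, for every regular $C$ such that $p=q^{2h}C$ and $p'=q^{2h+2}C$ are not roots of unity.

(1) The fundamental currents $T_i^{\rm Fock}(z)$ exist. For generic $\la$ there is an isomorphism of $U_{C'}$-modules
\[
M(\la,C)\otimes L\cong\bigoplus_\be M(\la q^\be,C')\otimes\pi_{y(\la,\be)},
\]
where $\be$ runs over the weights of $L$, which takes $T_i(z)$ to $1\otimes T_i^{\rm Fock}(z)$ for all $i$. The $\cW_{p,p'}(\g)$-modules $\pi_{y(\la,\be)}$ are irreducible.

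(2) For every highest weight $U_C$-module $M$, the currents $T_i(z)$ define an action of $\cW_{p,p'}(\g)$ on $M\otimes L$ which commutes with $U_{C'}$.
\end{thm}

\begin{coro}\label{min}
Let $k\in\N$ and let $M$ be an irreducible integrable highest weight module of level $k$. Then $M\otimes L=\bigoplus_\nu L(\nu)\otimes\Omega_\nu$, where the $L(\nu)$ are the irreducible integrable highest weight modules of level $k+1$. Each $\Omega_\nu$ is a module for $\cW_{p,p'}(\g)$ with $p=q^{2(k+h)}$ and $p'=q^{2(k+h+1)}$, and its character is the classical branching function.
\end{coro}

\begin{proof}
The module $M\otimes L$ has the classical character. So it is integrable, and it decomposes as in the classical case. Now apply Theorem \ref{main}(2) with $C=q^{2k}$.
\end{proof}

\begin{rem}
By \cite{ACL}, the nonzero branching functions are the characters of the unitary minimal series of the principal $W$-algebra. We do not prove that the $\Omega_\nu$ are irreducible. Note also that \cite{FR} starts from the space of all fields commuting with the screening operators, and conjectures that the fundamental currents generate it. Our results concern the algebra generated by the fundamental currents and do not depend on that conjecture.
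\end{rem}

\section{Proof of Theorem \ref{main}}

Throughout this section $C$ is as in Theorem \ref{main}, and we work on $W(\la,C)\otimes L=\cM\otimes\Pi\otimes L$.

\subsection{The gauge transformation}
Put
\[
Z_j(w)=\vp_j^-(w)\otimes X_j^+(w),\qquad G_j(u)=F_j^{(1)}(u)\otimes X_j^+(u),
\]
so that $\mathbf E_j=E_j+Z_j$. By (U2) and (U3), the $G_j(u)$ commute with $\boldsymbol\vp^\pm_l$.

By (U5), the matrix coefficients of $G_{j_1}(u_1)\cdots G_{j_n}(u_n)$ are expansions of rational functions which do not depend on the order of the factors. For equal indices, the pole of $F^{(1)}F^{(1)}$ is cancelled by a zero of $X^+X^+$. So the only poles are at $u_a=q^{\pm1}u_b$, for adjacent $j_a$, $j_b$. Integrating these rational functions, we define
\[
\Gamma=\sum_{n\ge0}\frac1{n!}\sum_{j_1,\dots,j_n}\oint_{|u_1|=\dots=|u_n|=1}G_{j_1}(u_1)\cdots G_{j_n}(u_n)\prod_a\frac{du_a}{2\pi\sqrt{-1}\,u_a}.
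\]
The terms with $n>0$ preserve the total degree and raise the weight in $L$. So the sum is finite on each vector, and $\Gamma$ is invertible. By Proposition \ref{wak} it acts on $W(\la,C)\otimes L$.

\begin{prop}\label{gauge}
The operator $\Gamma$ commutes with $\boldsymbol\vp_j^\pm(w)$, and
\[
\Gamma\mathbf E_j(w)\Gamma^{-1}=E_j(w),\qquad\Gamma\mathbf F_j(w)\Gamma^{-1}=F_j'(w)+X_j^-(w),
\]
where $F_j'(w)=-\boldsymbol\vp_j^-(w)\gamma_j^{(1)}[w]-\gamma_j^{(2)}[C'w]\boldsymbol\vp_j^+(C'w)$.
\end{prop}

\begin{proof}
We compute in $\TT\otimes\End(\cP\otimes\Pi\otimes L)$, separately for each change of the weight in $L$. By \eqref{half}, $\Gamma$ commutes with $E_j^{(2)}$, and $[E_j^{(1)}(w),G_l(u)]=\delta_{jl}\delta(u/w)Z_j(w)$. The products $Z_j(w)G_l(u)$ and $G_l(u)Z_j(w)$ are expansions of one rational function, whose only possible pole is at $w=u/q$. Since $|q|<1$, its expansion on $|w|=|u|=1$ is the product with $Z_j(w)$ on the right. Hence $[E_j^{(1)}(w),\Gamma]=\Gamma Z_j(w)$, that is,
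\[
\Gamma\bigl(E_j^{(1)}(w)+Z_j(w)\bigr)\Gamma^{-1}=E_j^{(1)}(w).
\]
This gives the first formula.

By \eqref{half}, $[E_l^{(2)}(z),\mathbf F_j(w)]=\delta_{jl}\delta(C'w/z)\boldsymbol\vp_j^+(z)$. Then (U4) gives
\[
[E_l^{(1)}(z)+Z_l(z),\mathbf F_j(w)]=-\delta_{jl}\delta(w/z)\boldsymbol\vp_j^-(z).
\]
So $\Gamma\mathbf F_j(w)\Gamma^{-1}$ and $F_j'(w)$ have the same commutators with $E_l^{(1)}$ and with $E_l^{(2)}$. Their difference has coefficients in $\TT'$. By Lemma \ref{comm} it equals its component of weight zero in $\TT'$, which is $X_j^-(w)$.
\end{proof}

Next we split the oscillators of $\Pi\otimes L$. The fields $\boldsymbol\vp_j^\pm$ involve
\[
\tilde a_{j,-n}=a_{j,-n}+(1-q^{2n})b_{j,-n},\qquad\tilde a_{j,n}=a_{j,n}+C^n(1-q^{2n})b_{j,n},
\]
which satisfy the relations of the $a_{j,\pm n}$ with $C'$ in place of $C$. The operators
\begin{equation}\label{sab}
s_{j,-n}=\frac{p^na_{j,-n}-(1-p^n)b_{j,-n}}{C^n(1-p'^n)},\qquad s_{j,n}=\frac{p'^na_{j,n}-C'^n(1-p^n)b_{j,n}}{1-p'^n}
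\end{equation}
commute with the $\tilde a_{l,\pm n}$ and satisfy \eqref{s}. Therefore
\[
\cM\otimes\Pi\otimes L_\be=W(\la q^\be,C')\otimes\pi_{y(\la,\be)},
\]
and $E_j$, $F_j'$, $\boldsymbol\vp_j^\pm$ give the Wakimoto action on the first factor. Modulo the $\tilde a_{l,\pm n}$ we have $s_{j,-n}\equiv-C^{-n}b_{j,-n}$ and $s_{j,n}\equiv-C'^nb_{j,n}$. So the factor of $X_j^-(w)$ which involves the oscillators $s$ is $S_j(C'w)$.

From now on we use the action conjugated by $\Gamma$. The subspaces $\bigoplus_{\be'\le\be}\cM\otimes\Pi\otimes L_{\be'}$ are submodules, and the corresponding subquotients are $W(\la q^\be,C')\otimes\pi_{y(\la,\be)}$. For generic $\la$, Proposition \ref{verma} then gives the decomposition in Theorem \ref{main}(1).

Moreover, these submodules are then sums of isotypic components. By Schur's lemma,
\begin{equation}\label{tri}
\Gamma\widetilde T_i(z)\Gamma^{-1}=\bigoplus_\be1\otimes T^\be(z)+(\text{terms lowering }\be),
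\end{equation}
where $T^\be(z)$ acts on $\pi_{y(\la,\be)}$ and is the action of $\widetilde T_i(z)$ on the multiplicity space. All these operators are Laurent polynomials in $\la$, so \eqref{tri} holds for every $\la$.

\subsection{Identification of the currents}

\begin{lem}\label{local}
We have $T^\be(z)=\Theta_{R^\be}(z)$, where $R^\be$ is a polynomial in jets at $1,q,\dots,q^{h-2}$ which does not depend on $\la$. Its coefficients are rational functions of $C$ without poles at regular values. Its constant term $c_i$ depends on neither $\be$ nor $C$.
\end{lem}

\begin{proof}
By \eqref{tri}, $T^\be(z)$ is the vacuum expectation value in $\cM$ of the $(\be,\be)$ block of $\Gamma\widetilde T_i(z)\Gamma^{-1}$. We restrict its symbol to the slice
\[
a_{j,-n}+b_{j,-n}=0,\qquad b_{j,n}=0\qquad(j\in I,\ n>0).
\]
By \eqref{sab}, on the slice
\[
a_{j,-n}=C^n(1-p'^n)s_{j,-n},\qquad a_{j,n}=(p'^{-n}-1)s_{j,n}.
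\]
The symbol depends only on the variables $s$, so it is determined by its restriction.

We list the restrictions of the exponentials on $\Pi\otimes L$ that occur, leaving out zero modes. Those of $Z_j$, $G_j$ and $\cA^0$ are equal to $1$. That of $\cB^0(z)$ is
\[
e^{\sum(q^{-2n}-1)a^*_{i,-n}(z/C)^n}e^{\sum(q^{2n}-1)a^*_{i,n}z^{-n}},
\]
which is the symbol of $Y_i(z)$. The factor $\mathbf F_j(w/C')\boldsymbol\vp_j^+(w)^{-1}$ of \eqref{pb} has three terms. The term with $F_j^{(2)}$ gives $1$. The terms with $F_j^{(1)}$ and with $X_j^-$ both give
\[
e^{\sum a_{j,-n}(w/C)^n}e^{-\sum a_{j,n}w^{-n}},
\]
which is the symbol of $A_j(w)^{-1}$.

Use $a_{j,\pm n}$, $a_{j,-n}+b_{j,-n}$ and $b_{j,n}$ as coordinates. By Lemma \ref{supp}, the symbol of each matrix coefficient of $\widetilde T_i(z)$ in $\cM$ lies, as a function of the $a_{j,\pm n}$, in a fixed finite-dimensional space. This space is spanned by $Y_i(z)$ times monomials of bounded degree and order in the jets of the $A_j^{-1}$ at $z,\dots,q^{h-2}z$. It is stable under differentiation.

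The symbols of $\Gamma^{\pm1}$ do not involve the coordinates $a_{j,\pm n}$. By Wick's formula, the restricted symbol of $T^\be(z)$ is therefore a linear combination of derivatives of the symbols just described, restricted to the slice. The combination is finite for degree reasons. So it lies in the same space, which gives $T^\be=\Theta_{R^\be}$. The operator $\Gamma$ does not depend on $C$, so the poles in $C$ are among those found in Proposition \ref{T}.

Next we count powers of $\la$. The product $k^-k^+$ contributes $\la^{2\om_i}$, and each $Z_j$ or $G_j$ contributes $\la^{-\al_j}$. The terms of $\mathbf F_j(\boldsymbol\vp_j^+)^{-1}$ with $F_j^{(2)}$, $F_j^{(1)}$, $X_j^-$ contribute $1$, $\la^{-2\al_j}$, $\la^{-\al_j}$. Since $\be$ is preserved, there are as many factors $X_j^+$ as factors $X_j^-$. So each $A_j^{-1}$ comes with $\la^{-2\al_j}$, as in $y(\la,\be)^{-\al_j}$. Hence $R^\be$ does not depend on $\la$.

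The constant term comes from the terms of \eqref{pb} which contain only $F^{(2)}$. Then no $X^+$ occurs, so only $E\otimes1$ contributes to \eqref{pa} and only $1$ contributes to $\Gamma^{\pm1}$. The resulting operator on $\cM$ does not depend on $C$. The zero modes of $\mathsf c^{-1}\Psi^-\Psi^+$ give $p^{-(\om_i,\be)}$, which is part of $y(\la,\be)_i$. So $c_i$ depends on neither $\be$ nor $C$.
\end{proof}

\begin{lem}\label{screen}
If $\la^{2\al_j}q^{2(\al_j,\be)}=1$, then $\mathsf S_jT^\be(z)=T^{\be-\al_j}(z)\mathsf S_j$.
\end{lem}

\begin{proof}
Put $m=(\al_j,\be)$. Then $y(\la,\be)^{\al_j}=q^2p'^{-m}$, and the operator \eqref{scr} maps $\pi_{y(\la,\be)}$ to $\pi_{y(\la,\be-\al_j)}$. The operator \eqref{tri} commutes with $F'_{j,0}+X^-_{j,0}$. Let $T'(z)$ be its block from $\be$ to $\be-\al_j$. Then
\[
X^-_{j,0}T^\be(z)-T^{\be-\al_j}(z)X^-_{j,0}+F'_{j,0}T'(z)-T'(z)F'_{j,0}=0.
\]
Take the matrix coefficient between the highest weight vectors of the two Wakimoto modules. The third term gives zero by weight, and the fourth gives zero by the last assertion of Proposition \ref{wak}. The coefficient of $X^-_{j,0}$ is a nonzero multiple of the constant term of $w^{1-m}S_j(C'w)$, that is, of $\mathsf S_j$.
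\end{proof}

Now we complete the proof of Theorem \ref{main}. Suppose first that $p\notin q^\Z$. By Lemmas \ref{local}, \ref{screen} and \ref{uniq}(1), the polynomial $R^\be$ is independent of $\be$ and admissible.

We claim that $c_i\ne0$. Otherwise $R^\be=0$ by Lemma \ref{uniq}(2). Then $\widetilde T_i(z)$ vanishes on $M(\la,C)\otimes L$ for generic $(\la,C)$. By continuity it vanishes for all $\la$ and all regular $C$, and hence on $M\otimes L$ for every highest weight module $M$. For the trivial module this contradicts Proposition \ref{T}.

Thus $R_i=c_i^{-1}R^\be$ is admissible with constant term $1$, and $c_i^{-1}T^\be(z)=T_i^{\rm Fock}(z)$. By Lemma \ref{local}, $R_i$ and this identity extend by continuity to the remaining values of $C$ in the theorem.

We turn to irreducibility. The oscillators of the $Y_i$ generate the Heisenberg algebra \eqref{s}, which is nondegenerate. So words in the coefficients of the $Y_i(z)$, applied to the vacuum, span the Fock module, and the same holds for its graded dual. The field $y_i^{-1}T_i^{\rm Fock}(z)$ is a polynomial in the $y^{-\al_j}$ with constant term $y_i^{-1}Y_i(z)$. Spanning a given degree is an open condition. So for generic $y$ the vacuum generates $\pi_y$ and its dual under $\cW_{p,p'}(\g)$, and $\pi_y$ is irreducible. This proves (1).

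Finally, take a defining relation of $\cW_{p,p'}(\g)$ and substitute the currents $T_i(z)$. Its matrix coefficients on $M(\la,C)\otimes L$ are Laurent polynomials in $\la$, and by (1) they vanish for generic $\la$. So the relation holds on $M(\la,C)\otimes L$ for all $\la$. By functoriality it holds on $M\otimes L$ for every quotient $M$ of a Verma module. This proves (2). \qed

\end{document}
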